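\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\codim}{codim}

\newcommand\reg{\textnormal{reg}}
\newcommand\ex{\textnormal{ex}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the EPDiffvol dual pair theorem]
{A short proof of the dual pair theorem for volume preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller and Vizman showed that volume preserving diffeomorphisms and
reparametrizations give rise to symplectic dual pairs on cotangent bundles of
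spaces of embeddings. We give a short, self-contained proof of this result in
every positive codimension. Both orthogonality relations are obtained from the
Leibniz rule, applied to potentials that vanish to first or second order along
the embedded submanifold.
\end{abstract}

\maketitle

\section{Introduction}

Dual pairs of moment maps \cite{W83} link the reduced spaces of one group to the
coadjoint orbits of another. For groups of diffeomorphisms, the known examples
include the ideal fluid dual pair of Marsden and Weinstein \cite{MW83}, the
EPDiff dual pair of Holm and Marsden \cite{HM05}, and dual pairs for free
boundary fluids \cite{GBV15} and for the contact group \cite{HV22}. The first two
were put on a rigorous footing by Gay-Balmaz and Vizman \cite{GBV12}. This note
is concerned with the EPDiffvol dual pair, which Haller and Vizman \cite{HV24}
introduced in order to describe coadjoint orbits of the group of volume
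preserving diffeomorphisms, see also \cite{HV25}. Our aim is a simpler proof of
its dual pair property.

We first describe the result. Let $\mu$ be a volume form on a manifold $M$, and
let $S$ be a closed manifold of smaller dimension. The group of (exact) volume
preserving diffeomorphisms of $M$ and the group $\Diff(S)$ act on the regular
cotangent bundle of $\Emb(S,M)$. If the codimension is at least two, then on the
open set of nowhere vanishing covectors the tangent spaces to the orbits of the
two groups are the symplectic orthogonals of each other
\cite[Theorem~3.3]{HV24}. In codimension one the same is true over an isodrastic
or isovolume leaf, for covectors whose tangential part vanishes nowhere
\cite[Theorems~5.3 and~5.4]{HV24}. Each of these assertions consists of two
equalities, and in infinite dimensions one of them does not formally imply the
other \cite{GBV15}.

The proof in \cite{HV24} has three layers. It starts from the EPDiff dual pair,
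which rests on two transitivity results from \cite{GBV12}, one for each group.
Next, a given vector field is made divergence free without changing its action
at a given covector. This involves an auxiliary vector field built from
orthogonal projections, a trace estimate, the relative Poincar\'e lemma with
control of 1-jets, and a cohomological extension argument. In codimension one,
finally, tangent vectors are lifted from the cotangent bundle of the leaf to that
of $\Emb(S,M)$, and the lifts are corrected by means of a finite dimensional
pairing.

We replace these layers by two observations. The first is that both equalities
follow once the left action produces all tangent vectors of the base and all
conormal directions in the fiber. The second is that these vectors can be
written down. If the function $f$ vanishes on the submanifold and $\lambda$ is a
form of degree $\dim M-2$, then the potential $f\lambda$ moves the embedding,
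whereas the potential $f^2\lambda$ fixes it and shifts the covector by a multiple
of $df$. Both effects are linear over functions in $\lambda$, so what remains is
linear algebra in a single tangent space. The vector fields are exact from the
outset and never have to be corrected. The EPDiff dual pair is not used; it is
another consequence of the first observation.

The theorems and the phase spaces are those of \cite{HV24}, and our contribution
is only the proof. The idea of prescribing a vector field together with part of
its first derivative along the submanifold is already present in
\cite{GBV12,HV24}. Transitivity on the base is known as well, see
\cite[Proposition~2]{HV04} and \cite[Section~2.6]{HV25}; the latter uses an
explicit potential in an adapted tubular neighborhood. Testing a differential
operator on $f^k\lambda$ is the classical way of computing its principal symbol.
We do not revisit the applications to coadjoint orbits.

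Section~\ref{S:cot} contains the setting and the criterion for orthogonality. In
Section~\ref{S:two} we compute the action of the two potentials and deduce the
theorem for codimension at least two. In Section~\ref{S:one} we recall the two
foliations, with proofs, and deduce the theorem for codimension one.

\section{Cotangent bundles of manifolds of embeddings}\label{S:cot}

Throughout, $M$ is a manifold of dimension $m$ and $S$ is a nonempty closed
manifold, possibly disconnected or nonorientable. Given a volume form $\mu$ on
$M$, we put
\begin{align*}
  \mathfrak X_c(M,\mu)&:=\{X\in\mathfrak X_c(M):di_X\mu=0\},\\
  \mathfrak X_{c,\ex}(M,\mu)&:=\{X\in\mathfrak X_c(M):i_X\mu\in d\Omega^{m-2}_c(M)\}.
\end{align*}
These are the Lie algebras of the group $\Diff_c(M,\mu)$ of compactly supported
volume preserving diffeomorphisms, and of its subgroup $\Diff_{c,\ex}(M,\mu)$ of
time one flows of time dependent vector fields in $\mathfrak X_{c,\ex}(M,\mu)$.
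In this section $G$ denotes one of these two groups or $\Diff_c(M)$. We write
$\mathfrak g$ for its Lie algebra and $\mathfrak h:=\mathfrak X(S)$.

\subsection{Regular cotangent bundles}\label{SS:cot}

The Fr\'echet manifold $\Emb(S,M)$ has tangent spaces
$T_\varphi\Emb(S,M)=\Gamma(\varphi^*TM)$. It is a principal $\Diff(S)$ bundle
over the nonlinear Grassmannian $\Gr_S(M)$ of submanifolds diffeomorphic to $S$,
see \cite[Theorem~44.1]{KM97}. A \emph{regular covector} at $\varphi$ is a
section $\alpha\in\Gamma(|\Lambda|_S\otimes\varphi^*T^*M)$, where $|\Lambda|_S$
is the density bundle. It pairs with tangent vectors by
$\langle\alpha,v\rangle=\int_S\alpha(v)$. Its tangential part is
$\varphi^*\alpha:=\alpha\circ T\varphi\in\Omega^1(S;|\Lambda|_S)$, and we call
$\alpha$ \emph{conormal} if $\varphi^*\alpha=0$. The regular covectors form a
vector bundle $T^*_\reg\Emb(S,M)$.

Let $L\subseteq\Emb(S,M)$ be an immersed submanifold to which the actions of $G$
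and $\Diff(S)$ restrict smoothly. We assume that the regular covectors
annihilating $TL$ form a subbundle $\Ann_\reg(TL)$ of finite rank, and consider
the vector bundle
\[
  p\colon T^*_\reg L:=\bigl(T^*_\reg\Emb(S,M)\bigr)\big|_L\big/\Ann_\reg(TL)\to L.
\]
Its points are written $\Phi=(\varphi,[\alpha])$. If $L=\Emb(S,M)$, nothing is
factored out and we omit the brackets. The canonical 1-form is
$\theta_\Phi(\xi)=\langle\alpha,Tp\cdot\xi\rangle$, and $\omega:=d\theta$.

The kernel of $T_\Phi p$ consists of the vertical vectors
\[
  \beta^\uparrow:=\tfrac d{dt}\big|_0(\varphi,[\alpha+t\beta]),
\]
where $\beta$ is a regular covector at $\varphi$. By construction,
$\beta^\uparrow=0$ if and only if $\beta$ annihilates $T_\varphi L$. For every
tangent vector $\xi$ at $\Phi$ we have
\begin{equation}\label{E:omega}
  \omega(\beta^\uparrow,\xi)=\langle\beta,Tp\cdot\xi\rangle.
\end{equation}
To see this, extend both vectors to constant vector fields in a vector bundle
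chart. These commute, $\theta(\beta^\uparrow)$ vanishes identically, and
$\theta(\xi)$ is linear on the fibers.

By \eqref{E:omega}, a vector in the kernel of $\omega$ is vertical, and by
\eqref{E:omega} again it is zero. Thus $\omega$ is a weak symplectic form.

\subsection{Moment maps}\label{SS:moment}

The actions of $G$ and $\Diff(S)$ lift to commuting actions on $T^*_\reg L$ which
preserve $\theta$. We denote the fundamental vector fields of $X\in\mathfrak g$
and $Y\in\mathfrak h$ by $\zeta_X$ and $\zeta_Y$. At $\Phi$ they project to
$X\circ\varphi$ and $T\varphi\circ Y$, respectively. Each fundamental vector
field $\zeta$ satisfies $i_\zeta\omega=-d(\theta(\zeta))$. Hence the functions
$\theta(\zeta)$ are the components of equivariant moment maps
\begin{equation}\label{E:pair}
  \mathfrak g^*\xleftarrow{\ J_L\ }Q\xrightarrow{\ J_R\ }
  \Omega^1(S;|\Lambda|_S)\subseteq\mathfrak h^*
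\end{equation}
on any invariant open subset $Q\subseteq T^*_\reg L$, namely
\begin{equation}\label{E:J}
  \langle J_L(\varphi,[\alpha]),X\rangle=\int_S\alpha(X\circ\varphi),
  \qquad J_R(\varphi,[\alpha])=\varphi^*\alpha.
\end{equation}
As $G$ preserves $\theta$ and $\zeta_Y$, it preserves the function
$\theta(\zeta_Y)$. Therefore, cf.~\cite[Corollary~2.8]{GBV12},
\begin{equation}\label{E:weak}
  \omega(\zeta_X,\zeta_Y)=0.
\end{equation}

Let $\mathfrak g_Q$ and $\mathfrak h_Q$ be the distributions formed by the values
of all $\zeta_X$ and of all $\zeta_Y$. The orbits are called \emph{mutually
symplectic orthogonal} if
\begin{equation}\label{E:mso}
  \mathfrak h_Q^\perp=\mathfrak g_Q\qquad\text{and}\qquad
  \mathfrak g_Q^\perp=\mathfrak h_Q.
\end{equation}
In this case $\ker TJ_L=\mathfrak g_Q^\perp$ and $\ker TJ_R=\mathfrak h_Q^\perp$
are the symplectic orthogonals of each other, that is, \eqref{E:pair} is a
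\emph{symplectic dual pair}.

We will need $\zeta_X$ for one type of vector field only. When working at a fixed
$\Phi=(\varphi,[\alpha])$ we identify $S$ with $N:=\varphi(S)$. Suppose
$fW\in\mathfrak g$, where $W\in\mathfrak X_c(M)$ and $f\in C^\infty(M)$ vanishes
on $N$. The flow $g_t$ of $fW$ fixes each $x\in N$, and
$\frac d{dt}\big|_0T_xg_t\cdot u=df(u)W_x$ for $u\in T_xM$. Since $g_t$ takes
$\alpha$ to $\alpha\circ Tg_t^{-1}$, we obtain
\begin{equation}\label{E:fW}
  \zeta_{fW}(\Phi)=-\bigl(\alpha(W)\,df\bigr)^\uparrow,
\end{equation}
where $df$ is regarded as a section of the conormal bundle
$\Ann(TN)\subseteq T^*M|_N$.

\subsection{A criterion for orthogonality}

The hypotheses of the following criterion involve only the left action.

\begin{proposition}\label{P:crit}
Both equalities in \eqref{E:mso} hold at $\Phi=(\varphi,[\alpha])$, provided
\begin{enumerate}
\item[(T1)] each $v\in T_\varphi L$ equals $X\circ\varphi$ for some
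$X\in\mathfrak g$, and
\item[(T2)] for each conormal $\beta$ there is $X\in\mathfrak g$ with
$\zeta_X(\Phi)=\beta^\uparrow$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:weak} we have $\mathfrak g_Q\subseteq\mathfrak h_Q^\perp$ and
$\mathfrak h_Q\subseteq\mathfrak g_Q^\perp$.

Let $\xi\in\mathfrak h_Q^\perp$. By (T1) we can write
$\xi=\zeta_X+\beta^\uparrow$ with $X\in\mathfrak g$. Then
\[
  0=\omega(\xi,\zeta_Y)=\omega(\beta^\uparrow,\zeta_Y)
   =\langle\beta,T\varphi\circ Y\rangle
  \qquad\text{for all $Y\in\mathfrak h$.}
\]
Hence $\beta$ is conormal, and (T2) gives $\xi\in\mathfrak g_Q$.

Let $\xi\in\mathfrak g_Q^\perp$. By (T2) and \eqref{E:omega}, every conormal
covector annihilates $Tp\cdot\xi$, so $Tp\cdot\xi$ is everywhere tangent to $N$.
We can therefore write $\xi=\zeta_Y+\beta^\uparrow$ with $Y\in\mathfrak h$. Then
\[
  0=\omega(\xi,\zeta_X)=\omega(\beta^\uparrow,\zeta_X)
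   =\langle\beta,X\circ\varphi\rangle
  \qquad\text{for all $X\in\mathfrak g$.}
\]
By (T1), $\beta$ annihilates $T_\varphi L$. Hence $\beta^\uparrow=0$ and
$\xi\in\mathfrak h_Q$.
\end{proof}

A standard fact will allow us to check (T1) and (T2) pointwise.

\begin{lemma}\label{L:span}
Let $E$ be a vector bundle of finite rank over a closed manifold. Suppose a set
$\Sigma\subseteq\Gamma(E)$ is stable under multiplication by smooth functions and
its values span each fiber. Then every section of $E$ is a finite sum of elements
of $\Sigma$.
\end{lemma}

\begin{proof}
Near each point, suitable elements of $\Sigma$ form a frame. Decompose the given
section by a finite partition of unity subordinate to the domains of these
frames, and expand each piece in its frame.
\end{proof}

\begin{remark}[EPDiff dual pair]
Let $G=\Diff_c(M)$ and $L=\Emb(S,M)$, and let $\alpha$ be nowhere zero. Then (T1)
holds because vector fields along $N$ extend to $M$. The sections $\alpha(W)\,df$
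in \eqref{E:fW} span each fiber of $|\Lambda|_N\otimes\Ann(TN)$, so
Lemma~\ref{L:span} gives (T2). This recovers the dual pair of \cite{HM05,GBV12}.
\end{remark}

\section{The dual pair for codimension at least two}\label{S:two}

From now on $m\geq2$, and $G$ is $\Diff_{c,\ex}(M,\mu)$ or $\Diff_c(M,\mu)$. The
lemma in this section covers codimension one too.

\subsection{Infinitesimal transitivity}

Let $L$ be as in Section~\ref{SS:cot}. We fix
$\Phi=(\varphi,[\alpha])\in T^*_\reg L$ and put $N=\varphi(S)$.

\begin{lemma}\label{L:key}
\leavevmode
\begin{enumerate}[(a)]
\item Let $v\in\Gamma(TM|_N)$. Suppose that $\codim N\geq2$, or that
$\codim N=1$ and $v$ is tangent to $N$. Then $v=X|_N$ for some
$X\in\mathfrak X_{c,\ex}(M,\mu)$.
\item Suppose that $\codim N\geq2$ and $\alpha$ is nowhere zero, or that
$\codim N=1$ and $\varphi^*\alpha$ is nowhere zero. Then for each conormal
$\beta$ there is $X\in\mathfrak X_{c,\ex}(M,\mu)$ with
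$\zeta_X(\Phi)=\beta^\uparrow$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\Omega^{m-2}_c(M)$ and $f\in C^\infty(M)$ with $f|_N=0$, define
$X_\lambda\in\mathfrak X_{c,\ex}(M,\mu)$ and
$W=W_{f,\lambda}\in\mathfrak X_c(M)$ by
\[
  i_{X_\lambda}\mu=d\lambda,\qquad i_W\mu=df\wedge\lambda.
\]
The Leibniz rule gives $X_{f\lambda}=W+fX_\lambda$ and
$X_{f^2\lambda}=f(2W+fX_\lambda)$. Using \eqref{E:fW} we find
\begin{equation}\label{E:key}
  X_{f\lambda}|_N=W|_N,\qquad
  \zeta_{X_{f^2\lambda}}(\Phi)=-2\bigl(\alpha(W)\,df\bigr)^\uparrow.
\end{equation}
The sections $W|_N$ and $\alpha(W)\,df$ are $C^\infty(M)$-linear in $\lambda$,
and smooth functions on $N$ extend to $M$. By Lemma~\ref{L:span} it suffices to
determine the span of their values at a point $x\in N$.

The pair $(d_xf,W_x)$ can be any pair $(\eta,w)$ with
\[
  0\neq\eta\in\Ann(T_xN),\qquad w\in\ker\eta.
\]
Indeed, choose $f$ with $d_xf=\eta$, a vector $u$ with $\eta(u)=1$, and $\lambda$
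with $\lambda_x=i_ui_w\mu$. Contracting $\eta\wedge i_w\mu=\eta(w)\mu=0$ with $u$
yields $\eta\wedge\lambda_x=i_w\mu$, whence $W_x=w$.

(a) If $\codim N\geq2$, there are two distinct hyperplanes $\ker\eta$, and they
span $T_xM$. If $\codim N=1$, then $\ker\eta=T_xN$. In this case every $W_x$ lies
in $T_xN$, because $df(W)\mu=df\wedge df\wedge\lambda=0$, and $W_x=0$ when
$d_xf=0$. So Lemma~\ref{L:span} applies to $E=TM|_N$ and to $E=TN$, respectively.

(b) Under either hypothesis, the linear map $\eta\mapsto\alpha_x\wedge\eta$ is
not identically zero on $\Ann(T_xN)$. Thus the covectors $\eta$ outside its
kernel span $\Ann(T_xN)$. For each of them there is $w\in\ker\eta$ with
$\alpha_x(w)\neq0$. Hence the values $\alpha_x(w)\eta$ span the fiber of
$E=|\Lambda|_N\otimes\Ann(TN)$, and Lemma~\ref{L:span} applies.
\end{proof}

\subsection{EPDiffvol dual pair}

For $L=\Emb(S,M)$ we arrive at \cite[Theorem~3.3]{HV24}.

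\begin{theorem}[Codimension at least two]\label{T:two}
Assume $\dim M-\dim S\geq2$, and let $G$ be $\Diff_{c,\ex}(M,\mu)$ or
$\Diff_c(M,\mu)$. On the weak symplectic manifold
\[
  Q=T^*_{\reg,\times}\Emb(S,M)
  :=\bigl\{(\varphi,\alpha)\in T^*_\reg\Emb(S,M):\text{$\alpha$ nowhere zero}\bigr\}
\]
the orbits of $G$ and $\Diff(S)$ are mutually symplectic orthogonal. In
particular, the equivariant moment maps \eqref{E:J} form a symplectic dual pair.
\end{theorem}

\begin{proof}
The set $Q$ is open and invariant. At each of its points, parts (a) and (b) of
Lemma~\ref{L:key} give the hypotheses (T1) and (T2) of
Proposition~\ref{P:crit}.
\end{proof}

\section{The dual pair for codimension one}\label{S:one}

We now assume $\dim S=m-1$. The restriction to $m\geq2$ loses nothing: if $m=1$,
then $\varphi^*\alpha=0$ and the phase space in Theorem~\ref{T:one} is empty. To
treat the two groups together, put
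\[
  A:=\begin{cases}
    0&\text{if $G=\Diff_{c,\ex}(M,\mu)$,}\\
    H^{m-1}_c(M;\mathbb R)&\text{if $G=\Diff_c(M,\mu)$.}
  \end{cases}
\]
Then $X\mapsto i_X\mu$ identifies $\mathfrak g$ with the space of closed
compactly supported $(m-1)$-forms whose class lies in $A$.

\subsection{Isodrastic and isovolume foliations}

With $\iota_N\colon N\to M$ denoting the inclusion, the subspaces
\[
  \mathcal D_N:=\bigl\{v\in\Gamma(TM|_N/TN):[\iota_N^*i_v\mu]\in\iota_N^*A\bigr\}
  \subseteq T_N\Gr_S(M)
\]
define the \emph{isodrastic distribution} if $G=\Diff_{c,\ex}(M,\mu)$, and the
\emph{isovolume distribution} if $G=\Diff_c(M,\mu)$. The next lemma serves only
to construct the phase space. It is contained in \cite[Section~4]{HV24}. For
completeness we include a variant of the argument given there, which parallels
Weinstein's for Lagrangian submanifolds \cite{W90}.

\begin{lemma}\label{L:leaf}
The distribution $\mathcal D$ is integrable. Each $G$ orbit in $\Gr_S(M)$ is a
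union of leaves, and a single leaf if $G=\Diff_{c,\ex}(M,\mu)$. Its preimage
$L\subseteq\Emb(S,M)$, with the smooth structure induced by the leaves, satisfies
the assumptions of Section~\ref{SS:cot}, and
\begin{equation}\label{E:TL}
  T_\varphi L=\bigl\{v\in\Gamma(\varphi^*TM):[\varphi^*i_v\mu]\in\varphi^*A\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
On a tubular neighborhood of $N\in\Gr_S(M)$ write, locally,
$\mu=a(x,t)\,dt\wedge dx$, where $t$ is a linear fiber coordinate and $dx$ is a
coordinate volume form on $N$. The fiber integral
$(x,t)\mapsto\bigl(\int_0^ta(x,s)\,ds\bigr)dx$ does not depend on the
coordinates. It identifies the tubular neighborhood with an open, fiberwise
convex neighborhood $U$ of the zero section in
$\pi\colon\Lambda^{m-1}T^*N\to N$, and $\mu=dy\wedge dx$ at the point $y\,dx$.
Thus the generator $V_\rho$ of the fiberwise translations by
$\rho\in\Omega^{m-1}(N)$ satisfies $i_{V_\rho}\mu=\pi^*\rho$.

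The sections $\sigma$ with values in $U$ provide a chart $\sigma\mapsto\sigma(N)$
of $\Gr_S(M)$. We have $\sigma^*i_{V_\rho}\mu=\rho$, and $\sigma^*A=\iota_N^*A$
by homotopy invariance. In this chart, therefore, $\mathcal D$ is the constant
subspace $D=\{\rho:[\rho]\in\iota_N^*A\}$, which is closed and of finite
codimension. This proves integrability.

Suppose $\rho\in D$ has values in $U$. As $U$ deformation retracts onto $N$, we
have $\pi^*\rho=i_Z\mu+d\gamma$ on $U$, for some $Z\in\mathfrak g$ and
$\gamma\in\Omega^{m-2}(U)$. Choose $\chi\in C^\infty_c(U)$ equal to one near
$\{t\rho_x:x\in N,\,0\leq t\leq1\}$. Then $i_X\mu=i_Z\mu+d(\chi\gamma)$ defines
$X\in\mathfrak g$ which agrees with $V_\rho$ near that set, so its time one flow
takes $N$ to $\rho(N)$. Hence orbits meet leaves in open sets, and each leaf lies
in one orbit. Conversely, $G$ preserves $\mathcal D$, and $\mathfrak g$ acts
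tangentially to $\mathcal D$. So $G$ permutes the leaves, and isotopies generated
by $\mathfrak g$ preserve each of them. This gives the assertions about orbits,
the smoothness of the actions on $L$, and \eqref{E:TL}.

By \eqref{E:TL}, $T_\varphi L$ is the preimage of $\varphi^*A$ under the
surjection $v\mapsto[\varphi^*i_v\mu]$ onto $H^{m-1}(S;\mathbb R)$. By Poincar\'e
duality its annihilator consists of the regular covectors
$v\mapsto\int_Sc\,\varphi^*i_v\mu$, where $c$ is a locally constant section of
the orientation bundle of $S$ annihilating $\varphi^*A$. These depend injectively
on $c$ and smoothly on $\varphi$, and $\varphi^*A$ is locally constant. Thus
$\Ann_\reg(TL)$ is a subbundle of finite rank.
\end{proof}

\subsection{EPDiffvol dual pair over the leaves}

The two choices of $G$ in the following statement correspond to
\cite[Theorems~5.3 and~5.4]{HV24}.

\begin{theorem}[Codimension one]\label{T:one}
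Assume $\dim M-\dim S=1$, let $G$ be $\Diff_{c,\ex}(M,\mu)$ or $\Diff_c(M,\mu)$,
and let $L\subseteq\Emb(S,M)$ be the preimage of a $G$ orbit in $\Gr_S(M)$. On
the weak symplectic manifold
\[
  Q=T^*_{\reg,\circ}L
  :=\bigl\{(\varphi,[\alpha])\in T^*_\reg L:\text{$\varphi^*\alpha$ nowhere zero}\bigr\}
\]
the orbits of $G$ and $\Diff(S)$ are mutually symplectic orthogonal. In
particular, the equivariant moment maps \eqref{E:J} form a symplectic dual pair.
\end{theorem}

\begin{proof}
Again $Q$ is open and invariant, and we apply Proposition~\ref{P:crit}.
Hypothesis (T2) is Lemma~\ref{L:key}(b). For (T1), let $v\in T_\varphi L$. By
\eqref{E:TL}, and since forms on $S$ extend to compactly supported forms on $M$,
\[
  \varphi^*i_v\mu=\varphi^*(i_Z\mu+d\lambda)
\]
for some $Z\in\mathfrak g$ and $\lambda\in\Omega^{m-2}_c(M)$. This says that
$v-(Z+X_\lambda)\circ\varphi$ is tangent to the hypersurface $\varphi(S)$. By
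Lemma~\ref{L:key}(a) this difference is the restriction of an element of
$\mathfrak g$, and hence so is $v$.
\end{proof}

\begin{example}[A circle in the cylinder]
Let $M=S^1\times\mathbb R$ with $\mu=dx\wedge dy$, let $N=\{y=0\}$, and write
$\alpha=|dx|\otimes(a\,dx+b\,dy)$. For $f=y$ we get $W=\lambda\,\partial_x$. By
\eqref{E:key}, the conormal direction $\beta=|dx|\otimes c\,dy$ is produced by
any compactly supported Hamiltonian which equals $-y^2c(x)/(2a(x))$ near $N$. The
assumption that $\varphi^*\alpha$ has no zeros is what permits the division
by~$a$.
\end{example}

\end{document}
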